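\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Alexandrov-Fenchel type inequalities]{Alexandrov-Fenchel type inequalities with non-convex weight in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp weighted Alexandrov-Fenchel inequalities for star-shaped, $k$-convex hypersurfaces in $\mathbb{R}^n$ with radial weights that need not be convex. For the weight $r^p$, the known range $p\ge 2$ is enlarged to $p\ge\max\{0,2-\frac{n-1}{k}\}$, which is optimal when $2k\le n-1$. For the Gauss curvature, the inequality fails when $p$ is small and positive. We find the critical exponent in the plane, where it equals $\log 2/\log\pi$, and in all sufficiently large dimensions.
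\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Alexandrov-Fenchel inequalities say that a ball minimizes each curvature integral among convex bodies with a prescribed quermassintegral of lower order. When a radial weight is inserted in the curvature integral, translation invariance is lost, and the natural candidate for the minimizer is the ball centered at the origin. This paper studies the question of which weights make this candidate the true minimizer.

We begin with some notation. Let $\Sigma=\partial\Omega$ be a smooth closed hypersurface in $\mathbb{R}^n$, $n\ge2$, with principal curvatures $\kappa=(\kappa_1,\cdots,\kappa_{n-1})$. We write $H_k=\binom{n-1}{k}^{-1}\sigma_k(\kappa)$ for its normalized $k$th mean curvature, $r$ for the distance to the origin, and $\omega_{n-1}=|\mathbb{S}^{n-1}|$. We call $\Sigma$ \emph{$k$-convex} if $H_1,\cdots,H_k>0$, \emph{strictly convex} if all $\kappa_i>0$, and \emph{star-shaped} if it is a smooth radial graph about some point, which need not be the origin. It is convenient to measure the quermassintegrals by the radii $R_\ell=R_\ell(\Omega)$ defined by
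\[
\omega_{n-1}R_{-1}^{\,n}=n|\Omega|,\qquad \omega_{n-1}R_\ell^{\,n-1-\ell}=\int_\Sigma H_\ell\, d\mu,\quad 0\le \ell\le n-2 .
\]
For star-shaped, $k$-convex $\Sigma$, the isoperimetric inequality and the theorem of Guan-Li \cite{GL09} give
\begin{equation}\label{s1.AF}
R_{-1}\le R_0\le\cdots\le R_{k-1}.
\end{equation}
For convex bodies this is classical, see \cite{Sch14}. The weighted inequality that we consider is
\begin{equation}\label{s1.main}
\int_\Sigma f(r)H_k\,d\mu\ \ge\ \omega_{n-1}f(R_\ell)R_\ell^{\,n-1-k},\qquad -1\le \ell<k\le n-1,\quad k\ge1.
\end{equation}

The study of \eqref{s1.main} goes back to Kwong-Miao \cite{KM14,KM15}, who treated the weight $r^2$. Their inequalities were sharpened by Gir\~ao-Rodrigues \cite{GR20} and Wei-Zhou \cite{WZ23}, and Wu \cite{Wu24} reached all powers $r^p$ with $p\ge2$. These cases of \eqref{s1.main} were unified by Kwong and Wei as follows.

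\begin{thmA}[\cite{KW24}]
The inequality \eqref{s1.main} holds for star-shaped, $k$-convex hypersurfaces whenever $f(r)=g(r^2/2)$, with $g$ positive, non-decreasing, convex and $C^2$.
\end{thmA}

In terms of $f$, the convexity of $g$ reads $rf''\ge f'$. Thus a non-constant weight in Theorem A grows at least quadratically. Later work has dealt with curved space forms \cite{Wu25,Xu26} and with stability \cite{SW25}. As far as we know, Theorem A has remained the most general result on \eqref{s1.main} in $\mathbb{R}^n$. The isolated case $f(r)=r$ is an immediate consequence of the Minkowski formula and \eqref{s1.AF}.

\subsection{Weighted Alexandrov-Fenchel inequalities with non-convex weight}
Our main result replaces $rf''\ge f'$ by a much weaker condition.

\begin{theorem}\label{s1.thm}
Let $1\le k\le n-1$, and let $\Sigma=\partial\Omega$ be a smooth closed hypersurface in $\mathbb{R}^n$. Assume that either
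\begin{enumerate}
\item[(i)] $\Sigma$ is star-shaped and $k$-convex, and $\beta=\dfrac{n-1-k}{k}$; or
\item[(ii)] $\Sigma$ is strictly convex, and $\beta=\dfrac{(n-k)(n-1-k)}{n-1}$.
\end{enumerate}
Let $f\in C^0([0,\infty))\cap C^2((0,\infty))$ be non-negative and non-decreasing, with
\begin{equation}\label{s1.cond}
rf''(r)+\beta f'(r)\ge0\qquad\text{for all } r>0.
\end{equation}
Then \eqref{s1.main} holds for all $-1\le\ell\le k-1$. If $f$ is strictly increasing, then the centered balls are the only domains for which equality holds.
\end{theorem}

Since $\beta\ge0$, the theorem covers, for every $k$, the weights that are convex in $r$ rather than in $r^2$. For $f(r)=r^p$, the inequality \eqref{s1.main} becomes
\begin{equation}\label{s1.power}
\int_\Sigma r^pH_k\,d\mu\ \ge\ \omega_{n-1}R_\ell^{\,n-1-k+p}.
\end{equation}
It is false for $p<0$, as one sees by translating a sphere to infinity. For $p>0$, the condition \eqref{s1.cond} means $p\ge1-\beta$. This gives the following.

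\begin{corollary}\label{s1.cor}
The inequality \eqref{s1.power} holds for all star-shaped, $k$-convex hypersurfaces if
\[
p\ge\max\Big\{0,\ 2-\frac{n-1}{k}\Big\}.
\]
In particular, when $2k\le n-1$, it holds in this class if and only if $p\ge0$. In the class of strictly convex hypersurfaces, the same equivalence is true when $(n-k)(n-1-k)\ge n-1$.
\end{corollary}

\begin{example}
Let $\Sigma\subset\mathbb{R}^n$ be star-shaped and mean convex, and set $R=(|\Sigma|/\omega_{n-1})^{\frac1{n-1}}$. Then the following sharp Minkowski type inequalities hold:
\begin{enumerate}
\item $\int_\Sigma r^pH_1\,d\mu\ge\omega_{n-1}R^{n-2+p}$ for $n\ge3$ and every $p\ge0$.
\item $\int_\Sigma \log(1+r)H_1\,d\mu\ge\omega_{n-1}R^{n-2}\log(1+R)$ for $n\ge3$.
\item $\int_\Sigma \frac{r}{1+r}H_1\,d\mu\ge\omega_{n-1}\frac{R^{n-1}}{1+R}$ for $n\ge4$.
\end{enumerate}
So concave weights, and even bounded ones, are allowed.
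\end{example}

The first of these inequalities can be transferred to higher order by projection. This gives the optimal range for every $k\le n-2$ when the volume of a convex domain is prescribed.

\begin{theorem}\label{s1.thmvol}
Let $1\le k\le n-2$ and $\ell=-1$. Then \eqref{s1.power} holds for all strictly convex hypersurfaces and all $p\ge0$.
\end{theorem}

The analogous question for $k=0$ is the isoperimetric problem with perimeter density $r^p$. For that problem, centered balls are known to be optimal also for $0\le p\le1$, see \cite{ABCMP17}.

We prove Theorem \ref{s1.thm} with the inverse curvature flow of Gerhardt \cite{Ge90} and Urbas \cite{Ur90,Ur91}, following the strategy of \cite{GL09,Wu24,KW24}. The argument in \cite{KW24} discards several terms of favorable sign, and then needs $g''\ge0$. We keep these terms in an exact identity (Lemma \ref{s2.evol}). They absorb a negative $g''$, because no eigenvalue of the linearized speed can exceed the fraction $1/(1+\beta)$ of its trace (Lemma \ref{s2.ell}).

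\subsection{The critical exponent for the Gauss curvature}
In view of Corollary \ref{s1.cor}, one may hope that \eqref{s1.power} holds for all $p\ge0$ and all $k$. We show that this is false for $k=n-1$. Here a $k$-convex hypersurface is strictly convex, and the strongest form of \eqref{s1.power} is
\begin{equation}\label{s1.gauss}
\int_\Sigma r^pH_{n-1}\,d\mu\ \ge\ \omega_{n-1}R_{n-2}^{\,p}.
\end{equation}
For $p=0$ it is the Gauss-Bonnet identity. Define
\[
c_n=\frac{\omega_{n-2}}{(n-1)\,\omega_{n-1}},\qquad p_n=\frac{\log 2}{\log(1/c_n)}\in(0,1).
\]
Then $p_2=\log2/\log\pi$, $p_3=1/2$, and $p_n\sim 2\log 2/\log n$ as $n\to\infty$.

\begin{theorem}\label{s1.thmG}
\begin{enumerate}
\item[(i)] For every $n\ge2$ and $0<p<p_n$, the inequality \eqref{s1.gauss} fails for some ellipsoid containing the origin.
\item[(ii)] There is an integer $n_0$ with the following property. If $n=2$ or $n\ge n_0$, then \eqref{s1.gauss} holds for all strictly convex hypersurfaces in $\mathbb{R}^n$ and all $p\ge p_n$.
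\end{enumerate}
In particular, for $p>0$, the inequality
\[
\int_\gamma r^p\kappa\,ds\ge2\pi\Big(\frac{L}{2\pi}\Big)^p
\]
holds for all smooth closed strictly convex plane curves $\gamma$, with $L$ the length of $\gamma$, if and only if $p\ge\log2/\log\pi=0.6055\ldots$
\end{theorem}

The value $p_n$ is the exponent at which a segment issuing from the origin ties with the centered ball. The proof of Theorem \ref{s1.thmG} uses no flow. For related work, see \cite{LS25} on the Gauss curvature integral with quadratic weight, and \cite{CGR26}, where segments arise as optimizers of weighted perimeters.

\begin{remark}
Our results do not settle \eqref{s1.power} completely. For $\frac{n-1}{2}<k\le n-2$ and $0<p<2-\frac{n-1}{k}$, we prove it only in the convex cases covered by Theorem \ref{s1.thm}(ii) and Theorem \ref{s1.thmvol}. For $3\le n<n_0$, we do not know whether \eqref{s1.gauss} holds when $p_n\le p<1$, and we have not computed $n_0$. We expect the inequality to be true in both ranges.
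\end{remark}

\section{Preliminaries}

This section contains the algebraic estimate and the evolution equation on which Theorem \ref{s1.thm} rests. From now on, we write
\[
m=n-1,\qquad j=m-k.
\]

\subsection{Hypersurfaces in Euclidean space}
Let $X$ be the position vector of $\Sigma$, $X^\top$ its tangential part, $\nu$ the outward unit normal, $u=\langle X,\nu\rangle$ and $\Phi=r^2/2$. We work in a local orthonormal frame $\{e_a\}$, denote the second fundamental form by $h_{ab}$, and set $H_0=1$ and $H_{m+1}=0$. The tensor $\dot H_l^{ab}=\partial H_l/\partial h_{ab}$ is divergence free, and
\begin{equation}\label{s2.newton}
\tr\dot H_l=lH_{l-1},\qquad \dot H_l^{ab}h_{ab}=lH_l,\qquad \dot H_l^{ab}(h^2)_{ab}=mH_1H_l-(m-l)H_{l+1},
\end{equation}
see \cite{Re73}. For $G\in C^2(\mathbb{R}^n)$, put $G_\nu=\langle DG,\nu\rangle$ and $G_{ab}=D^2G(e_a,e_b)$. Then $\nabla_a\nabla_bG=G_{ab}-G_\nu h_{ab}$ on $\Sigma$. Contracting with $\dot H_l^{ab}$ and integrating, we get the weighted Minkowski formula
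\begin{equation}\label{s2.mink}
\int_\Sigma\dot H_l^{ab}G_{ab}\,d\mu=l\int_\Sigma G_\nu H_l\,d\mu,\qquad 0\le l\le m.
\end{equation}

\subsection{The curvature quotient}
Let $\Gamma_k^+=\{\kappa\in\mathbb{R}^m: H_1,\cdots,H_k>0\}$ and
\[
F=\frac{H_k}{H_{k-1}},\qquad \dot F^{ab}=\frac{\partial F}{\partial h_{ab}}.
\]
We use the following standard facts, see \cite{HS99,Gu14}. On $\Gamma_k^+$, the function $F$ is concave and homogeneous of degree one, the tensors $\dot F$ and $\dot H_k$ are positive definite, and $H_{k+1}H_{k-1}\le H_k^2$.

\begin{lemma}\label{s2.ell}
Assume either that $\kappa\in\Gamma_k^+$ and $\beta=j/k$, or that all $\kappa_i>0$ and $\beta=j(j+1)/m$. Then
\[
\tr\dot F\ge1\qquad\text{and}\qquad \dot F^{ab}\le\frac{\tr\dot F}{1+\beta}\,\delta^{ab}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\dot F$ are $F_i=\partial F/\partial\kappa_i$. By concavity and homogeneity,
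\[
\sum_iF_i(\kappa)\xi_i\ge F(\xi)>0\qquad\text{for all }\xi\in\Gamma_k^+.
\]
The choice $\xi=(1,\cdots,1)$ gives $\tr\dot F\ge1$. Next, let $\xi_i=1-t$, and let all other entries of $\xi$ be $1$. Then $H_l(\xi)=1-tl/m$, so $\xi\in\Gamma_k^+$ for $0\le t<m/k$. Letting $t\to m/k$ yields $\tr\dot F\ge\frac mkF_i$, which proves the first case. (The limiting vector is the one behind the radial solution $|y|^{2-m/k}$ of the $k$-Hessian equation in $\mathbb{R}^m$, see \cite{TW99}.)

Now assume that all $\kappa_i>0$. The two values of $\beta$ agree for $k=1$ and for $k=m$, so let $2\le k\le m-1$. Fix $i$, put $x=\kappa_i$, and let $s_l$ be the $l$th elementary symmetric polynomial of the other $m-1$ curvatures, with $s_{-1}=0$. Then $\sigma_l=s_l+xs_{l-1}$. With the same positive factor $C$ in both lines, we have
\begin{align*}
CF_i&=s_{k-1}^2-s_ks_{k-2},\\
C\tr\dot F&=(j+1)\sigma_{k-1}^2-(j+2)\sigma_k\sigma_{k-2}\\
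&=(j+1)s_{k-1}^2-(j+2)s_ks_{k-2}+x\big(js_{k-1}s_{k-2}-(j+2)s_ks_{k-3}\big)\\
&\qquad+x^2\big((j+1)s_{k-2}^2-(j+2)s_{k-1}s_{k-3}\big).
\end{align*}
Newton's inequalities in $m-1$ variables give
\[
y:=\frac{s_ks_{k-2}}{s_{k-1}^2}\le\frac{(k-1)j}{k(j+1)},\qquad \frac{s_{k-1}s_{k-3}}{s_{k-2}^2}\le\frac{j+1}{j+2}.
\]
The second inequality shows that the coefficient of $x^2$ is non-negative. The product of the two shows the same for the coefficient of $x$. Since $1-y\ge\frac{m}{k(j+1)}$, we conclude that
\[
\frac{\tr\dot F}{F_i}\ge j+2-\frac1{1-y}\ge j+2-\frac{k(j+1)}{m}=1+\frac{j(j+1)}{m}.\qedhere
\]
\end{proof}

\subsection{Evolution equation}
If $\bar X$ solves the inverse curvature flow $\partial_t\bar X=F^{-1}\nu$, then $X=e^{-t}\bar X$ solves
\begin{equation}\label{s2.flow}
\frac{\partial}{\partial t}X=\frac{1}{F}\nu-X.
\end{equation}
By the theorem of Gerhardt \cite{Ge90} and Urbas \cite{Ur90}, a star-shaped, $k$-convex hypersurface $\Sigma_0$ generates a solution $\Sigma_t$ of \eqref{s2.flow} for all $t\ge0$. This solution stays $k$-convex and converges smoothly to a sphere centered at the origin. (A translation of $\Sigma_0$ by $y$ only translates $\Sigma_t$ by $e^{-t}y$.) If $\Sigma_0$ is strictly convex, then so is every $\Sigma_t$. This is Urbas' theorem in \cite{Ur91}, which applies because $1/F$ is concave in the principal radii and $F$ is concave in the principal curvatures.

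\begin{lemma}\label{s2.evol}
Along \eqref{s2.flow}, the integral $\int_{\Sigma_t}H_{k-1}d\mu_t$ is constant, and for every $G\in C^2(\mathbb{R}^n)$,
\begin{equation}\label{s2.id}
\begin{aligned}
\frac{d}{dt}\int_{\Sigma_t}GH_k\,d\mu_t=-\int_{\Sigma_t}\bigg[&\frac{\dot F^{ab}G_{ab}}{F^2}+\Big\langle DG,X-\frac{2\nu}{F}\Big\rangle\\
&+jG\Big(1-\frac{H_{k+1}H_{k-1}}{H_k^2}\Big)\bigg]H_k\,d\mu_t.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Under a normal variation with speed $V$, the Weingarten map changes at the rate $-\nabla_a\nabla_bV-V(h^2)_{ab}$, and the area element at the rate $mH_1V\,d\mu$. By \eqref{s2.newton} and two integrations by parts, the first variation of $\int GH_k\,d\mu$ is
\begin{equation}\label{s2.var}
\int_\Sigma V\Big((k+1)G_\nu H_k+jGH_{k+1}-\dot H_k^{ab}G_{ab}\Big)d\mu.
\end{equation}
Take $V=1/F$, and add the integral $\int_\Sigma\big(\dot H_{k-1}^{ab}G_{ab}-(k-1)G_\nu H_{k-1}\big)d\mu$, which is zero by \eqref{s2.mink}. Since $F^{-1}\dot H_k-\dot H_{k-1}=H_kF^{-2}\dot F$, the result is
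\[
\int_\Sigma\Big(\frac{2G_\nu}{F}+jG\frac{H_{k+1}H_{k-1}}{H_k^2}-\frac{\dot F^{ab}G_{ab}}{F^2}\Big)H_k\,d\mu.
\]
By scaling, the variation field $-X$ contributes $-\int_\Sigma(jG+\langle DG,X\rangle)H_k\,d\mu$. Adding the two contributions gives \eqref{s2.id}. In the same way, the derivative of $\int H_{k-1}d\mu_t$ is $(j+1)\int(H_k/F-H_{k-1})d\mu_t=0$.
\end{proof}

\section{Weighted Alexandrov-Fenchel type inequalities}

In this section, we prove Theorems \ref{s1.thm} and \ref{s1.thmvol}.

\begin{proof}[Proof of Theorem \ref{s1.thm}]
By \eqref{s1.AF} and the monotonicity of $f$, it is enough to treat $\ell=k-1$. Put $R=R_{k-1}(\Omega)$, and let $\Sigma_t$ solve \eqref{s2.flow} with $\Sigma_0=\Sigma$. By Lemma \ref{s2.evol}, the limit sphere has radius $R$.

The weight may be singular at the origin, so we fix $\varepsilon>0$ and define $g(\Phi)=f(r_\varepsilon)$, where $r_\varepsilon=\sqrt{r^2+\varepsilon^2}$. Then $g'=f'(r_\varepsilon)/r_\varepsilon\ge0$ and $r_\varepsilon^2g''=f''(r_\varepsilon)-g'$. Hence \eqref{s1.cond} gives $r_\varepsilon^2g''\ge-(1+\beta)g'$, and therefore
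\begin{equation}\label{s3.g}
r^2g''\ge-(1+\beta)g'.
\end{equation}
We apply \eqref{s2.id} with $G=g(\Phi)$. The last term in the bracket is non-negative, since $g\ge0$. The sum of the other two terms is
\[
Q=g'\Big(\frac{\tr\dot F}{F^2}+r^2-\frac{2u}{F}\Big)+\frac{g''}{F^2}\dot F(X^\top,X^\top).
\]
At a point with $r>0$, the inequality \eqref{s3.g} and Lemma \ref{s2.ell} imply
\[
g''\dot F(X^\top,X^\top)\ge-\frac{(1+\beta)g'}{r^2}\dot F(X^\top,X^\top)\ge-g'\Big(1-\frac{u^2}{r^2}\Big)\tr\dot F.
\]
Using also $\tr\dot F\ge1$, we obtain
\[
Q\ge g'\Big(\frac{u^2\tr\dot F}{r^2F^2}+r^2-\frac{2u}{F}\Big)\ge g'\Big(r-\frac{u}{rF}\Big)^2.
\]
We integrate \eqref{s2.id} over $t\in[0,\infty)$ and let $\varepsilon\to0$. By Fatou's lemma,
\begin{equation}\label{s3.deficit}
\int_\Sigma f(r)H_k\,d\mu-\omega_{n-1}f(R)R^{j}\ge\int_0^\infty\!\!\int_{\Sigma_t}\frac{f'(r)}{r}\Big(r-\frac{u}{rF}\Big)^2H_k\,d\mu_t\,dt\ge0.
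\end{equation}
This proves \eqref{s1.main}.

Suppose that $f$ is strictly increasing and that equality holds in \eqref{s1.main} for some $\ell$. Then the left hand side of \eqref{s3.deficit} vanishes. As $r^\beta f'$ is non-decreasing, we have $f'>0$ on $(0,\infty)$. By continuity, it follows that $r^2H_k=uH_{k-1}$ on $\Sigma$. The function $G=r^3/3$ satisfies $D^2G\ge r\,\mathrm{Id}$, so \eqref{s2.mink} gives $\int rH_{k-1}\le\int ruH_k$. Consequently
\[
\int_\Sigma r^2H_k\,d\mu=\int_\Sigma uH_{k-1}\,d\mu\le\int_\Sigma rH_{k-1}\,d\mu\le\int_\Sigma ruH_k\,d\mu\le\int_\Sigma r^2H_k\,d\mu.
\]
This forces $u=r$. Thus $X^\top=0$, and $\Sigma$ is a sphere centered at the origin. Conversely, such spheres clearly give equality.
\end{proof}

We now turn to Theorem \ref{s1.thmvol}. Let $dE$ be the invariant probability measure on the Grassmannian $G(n,d)$, and let $\Omega|E$ be the orthogonal projection of $\Omega$ to $E$. Milman and Yehudayoff \cite{MY} proved that, among convex bodies of given volume, $\int_{G(n,d)}\mathrm{vol}_d(\Omega|E)^{-n}dE$ is maximized by balls. In our notation,
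\begin{equation}\label{s3.MY}
\int_{G(n,d)}R_{-1}(\Omega|E)^{-nd}\,dE\le R_{-1}(\Omega)^{-nd}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{s1.thmvol}]
The first step is a Kubota type formula. Parametrize $\Sigma$ by its normal $\theta\in\mathbb{S}^{m}$, and let $B(\theta)$ be the quadratic form on $\theta^\perp$ whose eigenvalues are the principal radii. Then $H_k\,d\mu=H_j(B)\,d\theta$.

Let $d=j+2$, so that $3\le d\le n$, and let $E\in G(n,d)$. The support function of $\Omega|E$ is the restriction of that of $\Omega$. So for $\theta\in E$, the boundary point of $\Omega|E$ with normal $\theta$ is the projection of $X(\theta)$, and its form of principal radii is $B|_{E\cap\theta^\perp}$. In particular, $H_1\,d\mu=H_j(B|_{E\cap\theta^\perp})\,d\theta$ on $\partial(\Omega|E)$.

For any quadratic form $B$, the number $H_j(B)$ is the mean of $\det B|_W$ over all $j$-dimensional subspaces $W$. Hence the mean of $H_j(B|_{E\cap\theta^\perp})$ over all $E$ containing $\theta$ is $H_j(B)$. Projection does not increase $r$, so Fubini's theorem gives
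\[
\frac1{\omega_{n-1}}\int_\Sigma r^pH_k\,d\mu\ge\int_{G(n,d)}\frac1{\omega_{d-1}}\int_{\partial(\Omega|E)}r^pH_1\,d\mu\,dE\ge\int_{G(n,d)}R_{-1}(\Omega|E)^{j+p}\,dE.
\]
The second inequality is Corollary \ref{s1.cor} in $\mathbb{R}^d$ with $k=1$. By Jensen's inequality and \eqref{s3.MY}, the last integral is at least $R_{-1}(\Omega)^{j+p}$.
\end{proof}

\section{The critical exponent for the Gauss curvature}

In this section, we prove Theorem \ref{s1.thmG}. We regard the support function $u$ as a function on $\mathbb{S}^m$, and write $\E$ for the mean value over $\mathbb{S}^m$. Then $r^2=u^2+|\nabla u|^2$ and $R_{n-2}=\E u$, so \eqref{s1.gauss} takes the form
\begin{equation}\label{s4.goal}
\E\,r^p\ge(\E u)^p.
\end{equation}
For a unit vector $e$, we have $\E\langle e,\theta\rangle_+=c_n$.

\begin{proof}[Proof of Theorem \ref{s1.thmG}(i)]
Consider the ellipsoid centered at $e/2$, with semi-axis $\frac12+\varepsilon$ in the direction $e$ and with all other semi-axes equal to $\varepsilon$. As $\varepsilon\to0$, we have $u\to\langle e,\theta\rangle_+$. Moreover, $r\to1$ where $\langle e,\theta\rangle>0$, and $r\to0$ where $\langle e,\theta\rangle<0$. So the two sides of \eqref{s4.goal} tend to $\frac12$ and $c_n^p$, and $c_n^p>\frac12$ for $0<p<p_n$.
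\end{proof}

\subsection{Reduction to a Lipschitz function}
By H\"older's inequality, it is enough to prove part (ii) for $p=p_n$. We fix this exponent and write
\[
c=c_n,\qquad c^p=\tfrac12,\qquad \lambda=\frac{p}{2c},\qquad T(t)=\tfrac12+\lambda(t-c).
\]
Here $T$ is the tangent line of $t^p$ at $t=c$, so $T(t)\ge t^p$.

Scale $\Omega$ so that $\max_\Sigma r=1$, the maximum being attained at a point $e$. Put $v=\max\{u,0\}$, $\rho=\sqrt{v^2+|\nabla v|^2}$ and $R=\E v$. Then $v$ is Lipschitz, and almost everywhere
\[
\langle e,\theta\rangle_+\le v\le\rho\le r\le1.
\]
Also $R\ge\E u$ and $R\ge c$. It therefore suffices to show that
\begin{equation}\label{s4.red}
\E\rho^p\ge R^p.
\end{equation}
We will use the functions
\[
\varphi(t)=\frac{1-t^p}{1-t},\qquad \eta(t)=(1+t)t^p-t.
\]
On $[0,1]$, the function $\varphi$ decreases from $1$ to $p$. With $t_0=\frac{1-p}{1+p}$, the function $\eta$ is concave on $[0,t_0]$ and convex on $[t_0,1]$. Since $\eta'\ge\eta'(t_0)=t_0^{p-1}-1>0$, it increases from $0$ to $1$.

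\begin{lemma}\label{s4.point}
For any function $\tilde\eta\le\eta$, we have almost everywhere
\begin{align}
\rho^p&\ge v^p+\varphi(v)(\rho-v),\label{s4.chord}\\
\rho^p&\ge\tilde\eta(v)+\big(1-\tilde\eta(v)\big)\frac{|\nabla v|}{\sqrt{1-v^2}},\label{s4.eta}
\end{align}
where the quotient is taken to be $0$ on $\{v=1\}$.
\end{lemma}

\begin{proof}
The first inequality is the concavity of $t^p$ on $[v,1]$. By the Cauchy-Schwarz inequality, $\rho\ge v^2+\sqrt{1-v^2}\,|\nabla v|$. Inserting this in \eqref{s4.chord} and using $1-\eta(t)=(1-t^2)\varphi(t)$, we get \eqref{s4.eta} for $\tilde\eta=\eta$. The general case follows because $|\nabla v|\le\sqrt{1-v^2}$.
\end{proof}

\subsection{The planar case}
Let $n=2$, so that $c=1/\pi$. We will need the following values:
\begin{gather*}
p=0.60551\ldots,\qquad\lambda=0.9511\ldots,\qquad t_0=0.2457\ldots,\qquad 32^{-p}=0.12263\ldots,\\
\eta(\tfrac18)=0.1943\ldots,\quad\eta'(\tfrac18)=0.8310\ldots,\quad\eta(\tfrac12)=0.4858\ldots,\quad\eta'(\tfrac12)=0.8511\ldots
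\end{gather*}

\begin{lemma}\label{s4.num}
For $0\le t\le1$, we have $\lambda t\le\eta(t)\le t+0.094(1-t)^2$. If $0\le a\le\frac1{32}$ and $\varepsilon=1.8a$, then $\eta(t)\ge\lambda t+\varepsilon(1-2t)$ on $[a,1]$.
\end{lemma}

\begin{proof}
The minimum of $\eta(t)/t=t^{p-1}+t^p-1$ is $p^{-p}(1-p)^{p-1}-1=0.9556\ldots>\lambda$.

For the upper bound, the tangent at $\frac18$ gives $\eta(t)-t\le0.091-0.168t$ on $[0,t_0]$. This inequality also holds at $t=\frac12$, and hence on $[0,\frac12]$ by convexity. Its right hand side is less than $0.094(1-t)^2$ for all $t$. On $[\frac12,1]$, convexity gives $\eta(t)\le t$.

The last claim is clear on $[\frac12,1]$. On $[t_0,\frac12]$, the tangent at $\frac12$ gives $\eta(t)\ge0.06+0.85t\ge\lambda t+\varepsilon(1-2t)$. At $t=a$, we have $\eta(a)\ge(32^{1-p}-1)a\ge(\lambda+1.8)a$. The claim on $[a,t_0]$ follows by concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1.thmG}(ii) for $n=2$]
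Let $a=\min v$. We may assume that $a<1$. Every value in $(a,1)$ is taken at least twice on the circle, so for any measurable $w\ge0$,
\begin{equation}\label{s4.twice}
\E\big[w(v)|v'|\big]\ge\frac1\pi\int_a^1w(t)\,dt.
\end{equation}

\emph{Case 1: $a\le\frac1{32}$.} Put $\delta=\frac1\pi\arcsin a\le0.32a\le0.01$. Suppose that $L(t)=\alpha+\alpha't$ satisfies $\alpha,\alpha'\ge0$ and $L\le\eta$ on $[a,1]$. By \eqref{s4.eta} and \eqref{s4.twice},
\begin{equation}\label{s4.line}
\E\rho^p\ge L(R)+\frac1\pi\int_a^1\frac{1-L(t)}{\sqrt{1-t^2}}\,dt\ge\frac{1+\alpha}{2}+\alpha'\Big(R-\frac1\pi\Big)-\delta.
\end{equation}
If $R\ge0.47$, we take $L(t)=\lambda t$ and get $\E\rho^p\ge T(R)-\delta$. The function $T(t)-t^p$ is increasing for $t\ge1/\pi$, and equals $0.0112\ldots>\delta$ at $t=0.47$. So \eqref{s4.red} holds. If $R<0.47$, we take $L(t)=\lambda t+\varepsilon(1-2t)$ as in Lemma \ref{s4.num}. Then \eqref{s4.line} gives
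\[
\E\rho^p\ge T(R)+\varepsilon\Big(\frac12-2\Big(R-\frac1\pi\Big)\Big)-\delta\ge T(R)+0.19\,\varepsilon-0.32a\ge R^p.
\]

\emph{Case 2: $a>\frac1{32}$.} Let $L(t)=1-s(1-t)$ be the chord of $t^p$ over $[a,1]$. Its slope is $s=\varphi(a)\in[0.6,0.906]$. On $[a,1]$, put
\[
\Delta(t)=t^p-L(t)=(1-t)(s-\varphi(t))\ge0,\qquad d(t)=\Delta(t)/t.
\]
By direct computation and Lemma \ref{s4.num},
\[
t(1-t)(2\varphi-1-d)=(1-s)(1-t)^2-(\eta-t)\ge0.
\]
Hence $\varphi^2-d\ge(1-\varphi)^2$. Write $x=\rho-v\ge0$, so that $|v'|^2=x(2v+x)$. With $\varphi$ and $d$ evaluated at $v$, it follows that
\[
(vd+\varphi x)^2-d|v'|^2=v^2d^2-2vd(1-\varphi)x+(\varphi^2-d)x^2\ge\big(vd-(1-\varphi)x\big)^2\ge0.
\]
Thus \eqref{s4.chord} gives $\rho^p-L(v)\ge vd+\varphi x\ge\sqrt d\,|v'|$. We apply \eqref{s4.twice} and substitute $t=z^2$, $a=b^2$, to obtain
\begin{equation}\label{s4.trans}
\E\rho^p\ge L(R)+\frac2\pi\int_b^1\sqrt{\Delta(z^2)}\,dz.
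\end{equation}
Now $\Delta(z^2)=(z-b)(1-z)(s-D(z))$, where $D(z)$ is the second divided difference of $z\mapsto z^{2p}$ at the nodes $b,z,1$. The second derivative of $z^{2p}$ is decreasing. So with $b_0=32^{-1/2}$,
\[
0.127<p(2p-1)\le D(z)\le\frac{1-b_0^{2p}-2p\,b_0^{2p-1}(1-b_0)}{(1-b_0)^2}<0.275.
\]
Since $\int_b^1\sqrt{(z-b)(1-z)}\,dz=\frac\pi8(1-b)^2$, we deduce from \eqref{s4.trans} that
\[
\E\rho^p-R^p\ge\frac{(1-b)^2}{4}\sqrt{s-0.275}-\Delta(R)\ge\frac{(1-b)^2}{4}\Big(\sqrt{s-0.275}-(s-0.127)\Big).
\]
The last factor is concave in $s$, and is positive at $s=0.6$ and at $s=0.906$. This proves \eqref{s4.red}.
\end{proof}

\subsection{High dimensions}
We measure subsets of $\mathbb{S}^m$ by the uniform probability measure, and use two classical facts.

The first is the Faber-Krahn inequality on the sphere: an open set of measure at most $\frac12$ has first Dirichlet eigenvalue at least $m$. Applied to the positive and negative parts of a Lipschitz function $w$ with median $0$, it gives
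\begin{equation}\label{s4.FK}
\E|\nabla w|^2\ge m\,\E w^2.
\end{equation}

The second is the spherical isoperimetric inequality: a set of measure $P$ has perimeter at least $I(P)$, the perimeter of a cap of measure $P$. If $P_0(t)$ denotes the measure of the cap $\{\langle e,\theta\rangle>t\}$, then
\[
I(P_0(t))=mc\,(1-t^2)^{\frac{m-1}{2}},\qquad I'(P_0(t))=\frac{(m-1)t}{\sqrt{1-t^2}}.
\]
In particular, $I$ is concave and symmetric about $\frac12$, and $I(\frac12)=mc$.

\begin{proof}[Proof of Theorem \ref{s1.thmG}(ii) for large $n$]
All limits below are taken as $n\to\infty$, and all error terms depend only on $n$. We have
\[
\sqrt m\,c\to(2\pi)^{-1/2},\qquad p\to0,\qquad\lambda\to\infty,\qquad\lambda=o(\sqrt m).
\]
Set $a_*=1.1/\sqrt m$. Since $c^p=\frac12$, both $t^p$ and $\eta(t)$ tend to $\frac12$ uniformly for $t\in[a_*/3,a_*]$. Let $a$ be a median of $v$.

\emph{Case 1: $a\ge a_*$.} The concavity of $t^{p/2}$ on $[v^2,1]$ gives
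\[
\rho^p\ge v^p+\gamma(v)|\nabla v|^2,\qquad\gamma(t)=\frac{1-t^p}{1-t^2},
\]
and $\gamma$ decreases from $1$ to $p/2$. Let $\Theta(t)=\int_a^t\sqrt\gamma$. By \eqref{s4.FK}, we have $\E\rho^p\ge\E[v^p+m\Theta(v)^2]$. We claim that
\begin{equation}\label{s4.claim}
t^p+m\Theta(t)^2\ge a^p+pa^{p-1}(t-a)\qquad\text{for }0\le t\le1.
\end{equation}
The right hand side is affine and lies above $t^p$, so the claim implies \eqref{s4.red}.

The quotient $\big(a^p+pa^{p-1}(t-a)-t^p\big)/(t-a)^2$ is decreasing in $t$. It is therefore at most $a^{p-2}$ for $t\le a$, and at most $\frac p2a^{p-2}$ for $t\ge a$. For $t\ge a$, we have $\Theta(t)^2\ge\frac p2(t-a)^2$, and \eqref{s4.claim} follows from $ma^2\ge1\ge a^p$. For $t\le a$, we have $\Theta(t)^2\ge\gamma(a)(t-a)^2$. The function $a^{2-p}\gamma(a)=(a^{-p}-1)/(a^{-2}-1)$ is increasing in $a$, so
\[
ma^{2-p}\gamma(a)\ge m\,\frac{a_*^{-p}-1}{a_*^{-2}-1}\longrightarrow1.21.
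\]
This proves \eqref{s4.claim} for large $n$.

\emph{Case 2: $a<a_*$.} Define
\[
\tilde\eta(t)=\eta(\min\{t,a_*\}),\qquad w(t)=\frac{1-\tilde\eta(t)}{\sqrt{1-t^2}},
\]
and let $P(t)\ge P_0(t)$ be the measure of $\{v>t\}$. By \eqref{s4.eta}, the coarea formula and the isoperimetric inequality,
\[
\E\rho^p\ge J(P):=\int_0^1\big(\tilde\eta'P+wI(P)\big)dt.
\]
Each of these steps is an equality for $v=\langle e,\theta\rangle_+$, so $J(P_0)=\frac12$. Moreover, $R-c=\int_0^1(P-P_0)dt$. It is thus enough to prove that
\[
Z:=J(P)-J(P_0)-\lambda\int_0^1(P-P_0)dt\ge0,
\]
since this gives $\E\rho^p\ge T(R)\ge R^p$.

Write $P=\tilde P+N$, where $\tilde P=\min\{P,\frac12\}$. The function $N\ge0$ is non-increasing and vanishes on $[a_*,1]$. The concavity of $I$ gives
\[
I(P)\ge I(\tilde P)-2mcN,\qquad I(\tilde P)-I(P_0)\ge S\,(\tilde P-P_0),
\]
where $S(t)=\big(I(\frac12)-I(P_0(t))\big)/\big(\frac12-P_0(t)\big)$ is non-negative and non-decreasing. Hence
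\begin{equation}\label{s4.Z}
Z\ge\int_0^{a_*}(\eta'-\lambda-2mcw)N\,dt+\int_0^1(\tilde\eta'-\lambda+wS)(\tilde P-P_0)\,dt.
\end{equation}
We show that both integrals are non-negative for large $n$.

In the second integral, $\tilde P\ge P_0$. For $t\le c/4$, we have $\tilde\eta'\ge pt^{p-1}-1\ge4^{1-p}\lambda-1\ge\lambda$. For $t\ge c/4$, we have $\tilde\eta'\ge0$ and $w\ge1-\eta(a_*)\to\frac12$, while
\[
S(t)\ge S(c/4)\ge2mc\Big(1-(1-c^2/16)^{\frac{m-1}2}\Big)\ge\delta_0\sqrt m
\]
for an absolute constant $\delta_0>0$. As $\lambda=o(\sqrt m)$, the integrand is non-negative everywhere.

Since $N$ is non-negative and non-increasing, the first integral in \eqref{s4.Z} is non-negative provided that
\begin{equation}\label{s4.last}
\frac{\eta(t)}{t}\ge\lambda+\frac{2mc}{t}\int_0^tw\qquad\text{for }0<t\le a_*.
\end{equation}
Note that $2mc\le0.8\sqrt m$ for large $n$, and that $\eta(t)/t$ is decreasing on $(0,a_*]$ by concavity. If $t\le a_*/3$, the left hand side of \eqref{s4.last} is at least $(\frac{3}{2.2}-o(1))\sqrt m$. The right hand side is at most $(0.8+o(1))\sqrt m$, because $w\le1+o(1)$ on $[0,a_*]$. If $a_*/3\le t\le a_*$, then
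\[
\frac1t\int_0^t\eta\ge\frac{t^p}{1+p}-t=\frac12+o(1).
\]
So the right hand side of \eqref{s4.last} is at most $(0.4+o(1))\sqrt m$, whereas the left hand side is at least $(\frac1{2.2}-o(1))\sqrt m$. Thus \eqref{s4.last} holds for large $n$, and the proof is complete.
\end{proof}

\end{document}
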